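\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Polynomial Bounds in Schlichting's Theorem]{Polynomial Bounds in Schlichting's Theorem for Approximate Subgroups}
\author{Claude}
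\date{Autonomous unpublished manuscript}
\subjclass{Primary 20N99; Secondary 20E07, 11B30}
\keywords{Approximate subgroups, Schlichting's Theorem, commensurability, entropy.}

\begin{abstract}
Let $\X$ be a family of pairwise $N$-commensurable $K$-approximate subgroups of an arbitrary group. We construct an invariant $(2KN)^{O(1)}$-approximate subgroup $H$ such that each $X\in\X$ is covered by $2N$ translates of $H$, and $H$ by $O_K(N^2)$ translates of $X$. This pair of exponents is optimal. Polynomial commensurability fails in general if $H$ is required to be a subgroup, even when $K=1$. For the conjugates of one subgroup it holds, with the sharp bound $N^2$.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup that is uniformly close to all its conjugates is close to a normal subgroup. This is due to Schlichting \cite{Sch} and to Bergman and Lenstra \cite{BL}, and Wagner \cite{Wag} found analogues for many other structures. We will use the following form.

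\begin{fact}[{\cite[Theorem 4.2.4]{WagB}}]\label{fact-sch}
Let $\X$ be a non-empty family of subgroups of $G$ such that the indices $[X:X\cap X']$, for $X,X'\in\X$, are bounded. Then some subgroup commensurable with the members of $\X$ is preserved by every automorphism of $G$ that permutes $\X$.
\end{fact}

Zou \cite{Zou} extended this to approximate subgroups in the sense of \cite{Tao}. We phrase the definitions in terms of covering numbers.

\begin{definition}
For subsets $A,B$ of a group $G$, let $\cov(A,B)$ be the least size of a set $Z\subseteq G$ with $A\subseteq ZB$. Let $K,N$ be positive integers.
\begin{itemize}
\item $A$ is a \textsl{$K$-approximate subgroup} if $1\in A=A^{-1}$ and $\cov(A^2,A)\leq K$.
\item $A$ and $B$ are \textsl{$N$-commensurable} if $\cov(A,B)\leq N$ and $\cov(B,A)\leq N$.
\item A \textsl{$(K,N)$-family} is a non-empty family $\X$ of pairwise $N$-commensurable $K$-approximate subgroups of $G$.
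\end{itemize}
Given $\X$, a subset of $G$ is \textsl{invariant} if it is preserved by every automorphism of $G$ that permutes $\X$.
\end{definition}

Zou proved that every $(K,N)$-family has an invariant $L$-approximate subgroup that is $L$-commensurable with its members, where $L$ depends only on $K$ and $N$. The number $L$ comes from an ultraproduct argument, which gives no estimate for it. We obtain polynomial bounds, with no finiteness or amenability assumption.

\begin{theorem*}
Let $\X$ be a $(K,N)$-family in a group $G$. There is an invariant symmetric set $H$ with $1\in H\subseteq\bigcup_{X\in\X}X^2$ such that, for all $X\in\X$:
\begin{enumerate}
\item[(i)] $\cov(X,H)\leq 2N$;
\item[(ii)] $\cov(H,X)\leq 8K^{17}N^2$;
\item[(iii)] $\cov(H^2,H)\leq 128K^{37}N^7$.
\end{enumerate}
\end{theorem*}

\begin{corollary}
In Zou's theorem one can take $L=128K^{37}N^7$.
\end{corollary}

The dependence on $N$ in (i) and (ii) is optimal in the following sense, already for $K=1$. The bound in (i) cannot be smaller than $N$, and if it is $O(N)$, then the bound in (ii) cannot be $o(N^2)$. See the examples in Section \ref{sec-ex}.

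As for (iii), Fact \ref{fact-sch} suggests that one might keep polynomial bounds in (i) and (ii) and make $\cov(H^2,H)$ independent of $N$. This is false: a positive power of $N$ is needed.

\begin{theorem}\label{thm-lower}
There is $c>0$ such that, for infinitely many $N$, some finite group has a $(1,N)$-family $\X$ of subgroups with the following property. If an invariant approximate subgroup $H$ satisfies $\cov(H^2,H)\leq N^c$ and is $L$-commensurable with a member of $\X$, then
$$L\geq N^{(\log\log N)/10}.$$
In particular, there is no polynomial bound in Fact \ref{fact-sch}.
\end{theorem}

The obstruction disappears when the family is closed under conjugation. For the original question about normal subgroups, we find the best bound up to a constant factor.

\begin{theorem}\label{thm-normal}
Let $X$ be a subgroup of a group $G$ with $[X:X\cap X^g]\leq N$ for all $g\in G$. Then $G$ has a normal subgroup $H$ with
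$$[X:X\cap H]\cdot[H:X\cap H]\leq N^2.$$
For infinitely many $N$, there are examples in which this product is at least $N^2/60$ for every normal subgroup $H$.
\end{theorem}

Bergman and Lenstra \cite{BL} bound these two indices in terms of $N$, but we know of no earlier polynomial bound. Sharp results were known in other settings. Sets were treated by Brailovsky, Pasechnik and Praeger \cite{BPP} and by P.~M.~Neumann \cite{PMN}. Kazhdan and Polishchuk \cite{KP} gave explicit bounds for subspaces, and Polishchuk and Ryan \cite{PR} recently obtained linear bounds for the rank distance in modular lattices. Theorem \ref{thm-normal} is the group analogue of the single-orbit bound $2r-1$ of \cite{PMN,PR}, with $r$ corresponding to $\log N$. Subgroup lattices need not be modular, and Theorem \ref{thm-lower} shows that the linear bound of \cite{PR} for arbitrary families has no such analogue. For a failure of polynomial bounds elsewhere in the theory of approximate groups, see \cite[Section 3]{EMPS}.

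We do not determine the best exponents in (iii), or the best value of Zou's single constant $L$; for $K=1$ the latter has order between $N^{3/2}$ and $N^7$. Nor do we have an upper bound matching Theorem \ref{thm-lower}.

\section{Examples and Preliminaries}\label{sec-ex}

We begin with the examples that limit (i) and (ii).

\begin{example}
Let $G$ be an infinite-dimensional vector space over $\F_p$ and let $\X$ consist of all its lines. This is a $(1,N)$-family with $N=p$. The only invariant sets containing $0$ are $\{0\}$ and $G$, and $G$ is not commensurable with a line. So $H=\{0\}$ is forced, and $\cov(X,H)=N$.
\end{example}

\begin{example}
Let $d\geq3$, $V=\F_q^{d+1}$ and $G=\bigwedge^2V$. Let $\X$ consist of the $d$-dimensional subspaces $X_v=v\wedge V$ for $v\neq0$. Two distinct members $X_v,X_w$ meet in the line spanned by $v\wedge w$. Hence $\X$ is a $(1,N)$-family with $N=q^{d-1}$.
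\end{example}

\begin{claim}\label{claim}
In the second example, let $H$ be an invariant set containing $0$ and let $X\in\X$. Then $\cov(X,H)\geq qN$ or $\cov(H,X)\geq N^2/(3q)$.
\end{claim}

\begin{proof}
If $H=\{0\}$, then $\cov(X,H)=q^d=qN$. Suppose that $H\neq\{0\}$ and write $X=X_v$. The group $\GL(V)$ preserves $H$ and is transitive on $\X$, and $\bigcap\X=\{0\}$. So $H\not\subseteq X_v$. The image of $H$ in $G/X_v\cong\bigwedge^2(V/\F_qv)$ is stable under $\GL(V/\F_qv)$. It therefore contains all bivectors of rank $2k$, for some $1\leq k\leq d/2$. Their number is
$$\binom{d}{2k}_{\!q}\;q^{k(k-1)}\prod_{i=1}^k(q^{2i-1}-1)\geq \tfrac13\,q^{2kd-2k^2-k}\geq\tfrac13\,q^{2d-3}=\frac{N^2}{3q}.$$
Here we used $\prod_{i\geq1}(1-q^{1-2i})\geq1/3$ and $(k-1)(2d-2k-3)\geq0$.
\end{proof}

Given a constant $C$, fix $q>C$ and let $d\to\infty$. The claim shows that a bound $CN$ in (i) forces order $N^2$ in (ii). Taking $d=3$ instead shows that Zou's constant is at least $N^{3/2}/3$ for infinitely many $N$.

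Here is the plan for the Main Theorem. If $\X$ is finite, one can take the elements that lie in $X^2$ for at least a proportion $1/(2N)$ of the $X\in\X$. This is a variant of the majority construction for sets, see \cite[Section 3]{KP}. In general $\X$ has no invariant probability measure. We therefore use all finitely supported measures that nearly minimise a convex energy, and take the union of the resulting sets. Convexity forces these measures to put mass in the same places, which keeps the union small. Nearly optimal measures also provide invariance in \cite[Lemma 5.1]{PR}, where the functional is built from the rank. We have neither a rank nor an invariant measure on $G$. Instead we use normalised packing numbers at finer and finer scales, as in the construction of Haar measure.

For the rest of this section and the next, fix a $(K,N)$-family $\X$. We will often use that
$$\cov(A,C)\leq\cov(A,B)\cov(B,C),\qquad \cov(AC,BC)\leq\cov(A,B),$$
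and that $\cov(X^j,X)\leq K^{j-1}$ for $X\in\X$ and $j\geq1$.

\begin{lemma}\label{lem-pairs}
Let $X,Y\in\X$ and let $B\subseteq Y$ be finite. At least $|B|^2/\cov(Y,X)$ pairs $(b,b')\in B\times B$ satisfy $b^{-1}b'\in X^2$.
\end{lemma}

\begin{proof}
Split $B$ into at most $\cov(Y,X)$ parts, each contained in a left translate of $X$. Any $b,b'$ in the same part satisfy $b^{-1}b'\in X^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{definition}
Let $1\in W=W^{-1}$. A set $A$ is \textsl{$W$-separated} if $a^{-1}a'\notin W$ for all distinct $a,a'\in A$. For a finite non-empty $F\subseteq\X$, put $W_F:=\bigcap_{X\in F}X^2$. For $\varphi:G\to[0,\infty)$ and $T\subseteq G$, put
$$I_F(\varphi):=\sup\Big\{\sum_{a\in A}\varphi(a):A\text{ finite and }W_F\text{-separated}\Big\},\qquad p_F(T):=I_F(1_T).$$
\end{definition}

If $A$ is a maximal $W$-separated subset of $T$, then $T\subseteq AW$. The functional $I_F$ is monotone, subadditive and invariant under left translation, so $p_F(T)\leq\cov(T,T')\,p_F(T')$.

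Each $X\in\X$ splits into at most $N^{|F|}$ parts, each of which lies in a translate of every member of $F$. A $W_F$-separated set meets each part at most once, so $p_F(X)$ is finite. With $m_F:=\min_{X\in\X}p_F(X)$, we have
\begin{equation}\label{eq-m}
1\leq m_F\leq p_F(X)\leq Nm_F\qquad\text{for all }X\in\X.
\end{equation}

The next lemma replaces the identity $|X|\,[Y:X\cap Y]=|Y|\,[X:X\cap Y]$ for finite subgroups. Its constant does not depend on $F$.

\begin{lemma}\label{lem-index}
If $X,Y\in F$, then $\cov(Y,X)\,p_F(X)\leq K^7N\,p_F(Y)$.
\end{lemma}

\begin{proof}
Since $\cov(X,Y)\leq N$, some set $X\cap zY$ contains a $W_F$-separated set of size at least $p_F(X)/N$. Multiplying it on the left by the inverse of one of its elements, we get a $W_F$-separated set $C\subseteq X^2\cap Y^2$ with $|C|\geq p_F(X)/N$.

An $X^6$-separated subset of $Y$ has at most $N$ elements. Let $D$ be a maximal one. Then $Y\subseteq DX^6$, so $\cov(Y,X)\leq K^5|D|$.

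Suppose that $(dc)^{-1}d'c'\in W_F$ with $d,d'\in D$ and $c,c'\in C$. As $W_F\subseteq X^2$, we get $d^{-1}d'\in X^6$. Hence $d=d'$, and then $c=c'$. Thus $DC$ is a $W_F$-separated subset of $Y^3$ of size $|D||C|$, and $|D||C|\leq K^2p_F(Y)$. Therefore
$$\cov(Y,X)\,p_F(X)\leq K^5|D|\cdot N|C|\leq K^7N\,p_F(Y).\qedhere$$
\end{proof}

\section{Proof of the Main Theorem}

In this section a \textsl{measure} is a finitely supported probability measure on $\X$. For a measure $\mu$ and a finite non-empty $F\subseteq\X$, define two functions on $G$ by
$$f_\mu:=\sum_X\mu(X)\,1_{X^2},\qquad u_{\mu,F}:=\sum_X\mu(X)\,\frac{1_{X^4}}{p_F(X)}.$$
By \eqref{eq-m} and $p_F(X^4)\leq K^3p_F(X)$,
\begin{equation}\label{eq-u}
0\leq u_{\mu,F}\leq 1/m_F\qquad\text{and}\qquad I_F(u_{\mu,F})\leq K^3.
\end{equation}
Define the \textsl{energy} $Q(\mu)$ by
$$Q_F(\mu):=I_F\big(u_{\mu,F}+m_Fu_{\mu,F}^2\big),\qquad Q(\mu):=\inf_{F_0}\,\sup_{F\supseteq F_0}Q_F(\mu),$$
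where $F_0$ and $F$ range over the finite non-empty subsets of $\X$. By \eqref{eq-u}, $0\leq Q(\mu)\leq2K^3$. Put
$$Q_0:=\inf_\mu Q(\mu),\qquad\kappa:=\frac1{2K^7N^2},\qquad\eta:=\frac{\kappa^2}{128K^3N}.$$
Call $\mu$ \textsl{nearly minimal} if $Q(\mu)<Q_0+\eta$, and let
$$H:=\Big\{g\in G: f_\mu(g)\geq\frac1{2N}\text{ for some nearly minimal }\mu\Big\}.$$
Nearly minimal measures exist, so $1\in H=H^{-1}\subseteq\bigcup_{X\in\X}X^2$. An automorphism of $G$ that permutes $\X$ preserves $Q$, and so permutes the nearly minimal measures. Hence $H$ is invariant.

Fix $Y\in\X$. We will prove (i) and (ii) for $Y$.

\begin{lemma}\label{lem-cover}
$\cov(Y,H)\leq2N$.
\end{lemma}

\begin{proof}
Let $\mu$ be nearly minimal and let $B\subseteq Y$ be finite and $H$-separated. By Lemma \ref{lem-pairs} and the definition of $H$,
$$\frac{|B|^2}N\leq\sum_{b,b'\in B}f_\mu(b^{-1}b')\leq|B|+\frac{|B|^2}{2N}.$$
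So $|B|\leq2N$. A maximal such $B$ satisfies $Y\subseteq BH$.
\end{proof}

Next we show that $u_{\mu,F}$ has a definite amount of mass near each point where $f_\mu$ is large.

\begin{lemma}\label{lem-mass}
Suppose that $f_\mu(g)\geq1/(2N)$ and $F\supseteq\{Y\}\cup\supp\mu$. Then there is a finite $W_F$-separated set $B\subseteq gY^2$ with $\sum_{a\in B}u_{\mu,F}(a)\geq\kappa$.
\end{lemma}

\begin{proof}
Let $B_0\subseteq Y$ be $W_F$-separated of size $p_F(Y)$. If $g\in X^2$ and $b^{-1}b'\in X^2$, then $gb^{-1}b'\in X^4$. Lemmas \ref{lem-pairs} and \ref{lem-index} therefore give
$$\frac1{|B_0|}\sum_{b,b'\in B_0}u_{\mu,F}(gb^{-1}b')\geq\sum_{X:\,g\in X^2}\frac{\mu(X)\,p_F(Y)}{p_F(X)\cov(Y,X)}\geq\frac{f_\mu(g)}{K^7N}\geq\kappa.$$
So $B=gb^{-1}B_0$ works for some $b\in B_0$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem-key}
Let $g_1,\ldots,g_M\in H$ be such that the sets $R_i:=g_iY^4$ are pairwise disjoint. Then $M<8K^{10}N^2$.
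\end{lemma}

\begin{proof}
Choose nearly minimal measures $\mu_i$ with $f_{\mu_i}(g_i)\geq1/(2N)$, and let $\bar\mu$ be their average. For all large enough $F$ we have $Q_F(\mu_i)<Q_0+\eta$ for every $i$. Since $Q(\bar\mu)\geq Q_0$, we can choose such an $F$ that contains $Y$ and $\supp\bar\mu$ and satisfies $Q_F(\bar\mu)>Q_0-\eta$.

Write $m=m_F$, $u_i=u_{\mu_i,F}$, $\bar u=u_{\bar\mu,F}$ and $\theta(t)=t+mt^2$. Then $\bar u$ is the average of the $u_i$, and $u_i\leq\theta(u_i)\leq2u_i$ by \eqref{eq-u}. Choose a finite $W_F$-separated set $A$ with $\sum_A\theta(\bar u)>Q_0-\eta$. We have
\begin{equation}\label{eq-var}
\frac1M\sum_i\sum_A\theta(u_i)=\sum_A\theta(\bar u)+\frac mM\sum_i\sum_A(u_i-\bar u)^2.
\end{equation}
The left side is less than $Q_0+\eta$. Hence
\begin{equation}\label{eq-close}
\frac1M\sum_i\sum_A(u_i-\bar u)^2<\frac{2\eta}m.
\end{equation}

Lemma \ref{lem-mass} gives $W_F$-separated sets $B_i\subseteq g_iY^2$ with $\sum_{B_i}u_i\geq\kappa$. Since $W_F\subseteq Y^2$, we have $B_iW_F\subseteq R_i$. So the disjoint union $(A\setminus R_i)\cup B_i$ is again $W_F$-separated. Using it to bound $Q_F(\mu_i)$ from below, we get
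$$Q_0+\eta>\sum_A\theta(u_i)-2\sum_{A\cap R_i}u_i+\kappa.$$
Average over $i$. The left side of \eqref{eq-var} exceeds $Q_0-\eta$, so
\begin{equation}\label{eq-kappa}
\kappa<2\eta+\frac2M\sum_i\sum_{A\cap R_i}u_i.
\end{equation}

As the $R_i$ are disjoint, \eqref{eq-u} gives $\sum_i\sum_{A\cap R_i}\bar u\leq K^3$. Moreover, $|A\cap R_i|\leq p_F(Y^4)\leq K^3Nm$ by \eqref{eq-m}. By Cauchy--Schwarz and \eqref{eq-close},
$$\frac1M\sum_i\sum_{A\cap R_i}|u_i-\bar u|\leq\Big(K^3Nm\cdot\frac{2\eta}m\Big)^{1/2}=\frac\kappa8.$$
Since $2\eta\leq\kappa/4$, inequality \eqref{eq-kappa} now gives $\kappa<\kappa/2+2K^3/M$. Thus $M<4K^3/\kappa=8K^{10}N^2$.
\end{proof}

We can now finish. Part (i) is Lemma \ref{lem-cover}. Let $Z\subseteq H$ be maximal such that the sets $zY^4$, $z\in Z$, are pairwise disjoint. By Lemma \ref{lem-key}, $|Z|<8K^{10}N^2$, and by maximality $H\subseteq ZY^8$. Hence $\cov(H,Y)\leq K^7|Z|\leq8K^{17}N^2$, which is (ii).

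For (iii), let $z\in Z$ and choose $X\in\X$ with $z\in X^2$. Then
\begin{align*}
\cov(Y^8zY^8,X^3Y^8)&\leq\cov(Y^8,X)\leq K^7N,\\
\cov(X^3Y^8,Y^9)&\leq\cov(X^3,Y)\leq K^2N,\\
\cov(Y^9,H)&\leq K^8\cdot2N.
\end{align*}
So $\cov(Y^8zY^8,H)\leq2K^{17}N^3$. As $H^2\subseteq ZY^8ZY^8$, we obtain
$$\cov(H^2,H)\leq|Z|^2\cdot2K^{17}N^3\leq128K^{37}N^7.$$
The Main Theorem is proved.

\section{The Approximation Constant}

In this section we prove Theorem \ref{thm-lower}. Logarithms are natural, and $\Ent$ denotes Shannon entropy. For finitely supported random variables $U,V$ in an abelian group, the \textsl{entropic Ruzsa distance} is
$$d(U,V):=\Ent(U'-V')-\tfrac12\Ent(U)-\tfrac12\Ent(V),$$
where $U',V'$ are independent copies of $U,V$. Since $\Ent(U'-V')$ is at least $\Ent(U)$ and at least $\Ent(V)$, we have
\begin{equation}\label{eq-ruzsa}
|\Ent(U)-\Ent(V)|\leq2d(U,V).
\end{equation}

\begin{fact}[{\cite[Proposition 1.3]{GMT}}]\label{fact-gmt}
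There is an absolute constant $\varepsilon_0>0$ such that, if $d(U,V)\leq\varepsilon_0$, then $U$ is at distance at most $12\,d(U,V)$ from the uniform distribution on some finite subgroup.
\end{fact}

Let $p$ be a large prime, $k=p^3$ and $M=pk$. Asymptotic notation refers to $p\to\infty$. Let $G$ be the symmetric group on the $M$ points of $\Z/p\Z\times\{1,\ldots,k\}$. Put $C_j:=\{j\}\times\{1,\ldots,k\}$ and $Y:=\prod_j\Sym(C_j)$, and let $\tau_s\in G$ add $s$ to the first coordinate.

Partition $\Z/p\Z$ into intervals with lengths in $[\ell,2\ell)$, where $\ell=\lfloor\sqrt p\rfloor$. Let $X_0$ be the group of permutations that preserve $\bigcup_{j\in J}C_j$ for each interval $J$ of the partition. Put
$$X_s:=\tau_sX_0\tau_s^{-1},\qquad\X:=\{X_s:s\in\Z/p\Z\}.$$
An interval of one shifted partition meets at most three intervals of another. So $[X_s:X_s\cap X_t]$ is a product of multinomial coefficients with at most three parts, and $\X$ is a $(1,N)$-family with $N:=3^M$. Stirling's formula gives
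\begin{equation}\label{eq-X}
\log|X_0|=\log|Y|+\tfrac12M\log p+O(M).
\end{equation}

Put $c:=\varepsilon_0/4$. Let $H$ be an invariant approximate subgroup with $\cov(H^2,H)\leq N^c$ that is $L$-commensurable with a member of $\X$. By invariance, it is $L$-commensurable with $X_0$. Conjugation by an element of $Y$ or by $\tau_s$ permutes $\X$, so these elements normalise $H$. Hence $H_1:=HY=YH$ is a symmetric union of double cosets of $Y$ that is normalised by every $\tau_s$. As $Y\leq X_0$,
\begin{equation}\label{eq-H1}
|X_0|/L\leq|H_1|\leq L|X_0|\qquad\text{and}\qquad|H_1^2|\leq N^c|H_1|.
\end{equation}

A double coset $YgY$ is determined by the matrix $n(j,a):=|g(C_j)\cap C_a|$, whose row and column sums all equal $k$. There are at most $(k+1)^{p^2}=e^{o(M)}$ such matrices. If the random pair $(j,a)$ has law $n/M$, then the usual estimate for multinomial coefficients gives
\begin{equation}\label{eq-double}
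\log\frac{|YgY|}{|Y|}=\sum_j\log\frac{k!}{\prod_an(j,a)!}=M\Ent(a\mid j)+O(p^2\log k).
\end{equation}
The error term is $o(M)$.

From now on, let $D$ be a largest double coset in $H_1$, let $n$ be its matrix, and let $(j,a)$ have law $n/M$. Both marginals are uniform, so we can put $h:=\Ent(a\mid j)=\Ent(j\mid a)$. Then
\begin{equation}\label{eq-h}
\log|H_1|=\log|Y|+Mh+o(M).
\end{equation}
For each value $x$ of $a$, let $J_x$ be the variable $j$ conditioned on $a=x$. The average of $\Ent(J_x)$ over $x\in\Z/p\Z$ is $h$.

\begin{lemma}\label{lem-dist}
For large $p$, the average of $d(J_x,J_y)$ over $x,y\in\Z/p\Z$ is at most $\varepsilon_0$.
\end{lemma}

\begin{proof}
Fix $s$. The double coset $D_s:=\tau_sD\tau_s^{-1}\subseteq H_1$ has matrix $n_s(i,y)=n(i-s,y-s)$. Define a probability law on pairs $(x,y)$ by
$$P_s(x,y):=\frac1M\sum_i\frac{n(i,x)\,n_s(i,y)}k.$$
For each $i$, the matrix $\big(n(i,x)n_s(i,y)/k\big)_{x,y}$ has integer row sums $n(i,x)$ and integer column sums $n_s(i,y)$. By the integrality theorem for network flows, we can round its entries up or down to get an integer matrix $t_i$ with the same sums.

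Label $t_i(x,y)$ points of $C_i$ with the pair $(x,y)$. Each first label and each second label is used exactly $k$ times in total. So there are permutations $g,g'$ sending every point labelled $(x,y)$ into $C_x$ and $C_y$ respectively. They satisfy $g\in D$ and $g'\in D_s$. The double coset of $g'g^{-1}$ lies in $H_1^2$ and has matrix $\sum_it_i$. After division by $M$, this matrix is within $\ell^1$-distance $p^3/M=1/p$ of $P_s$. The two laws live on $p^2$ points, so their entropies differ by $O(p^{-1}\log p)$, and both have uniform marginals. By \eqref{eq-H1}, \eqref{eq-double} and \eqref{eq-h}, we get, uniformly in $s$,
\begin{equation}\label{eq-Ps}
\Ent_{P_s}(y\mid x)\leq h+c\log3+o(1).
\end{equation}

Now let $(j',a')$ be an independent copy of $(j,a)$, and put $s:=j-j'$. Then $s$ is uniform and independent of $(j,a)$. Given $s$, the pair $(a,a'+s)$ has law $P_s$. So the average over $s$ of the left side of \eqref{eq-Ps} is
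$$\Ent(a'\mid a,s)=\Ent(a'\mid a)+\Ent(s\mid a,a')-\Ent(s\mid a)=\Ent(j-j'\mid a,a'),$$
because $\Ent(a'\mid a)=\Ent(s\mid a)=\log p$. The average of $d(J_x,J_y)$ equals $\Ent(j-j'\mid a,a')-h$, and is therefore at most $c\log3+o(1)<\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
By Lemma \ref{lem-dist}, there is $x$ such that the average of $d(J_x,J_y)$ over $y$ is at most $\varepsilon_0$. By \eqref{eq-ruzsa}, $|\Ent(J_x)-h|\leq2\varepsilon_0$. Also $d(J_x,J_y)\leq\varepsilon_0$ for some $y$. The group $\Z/p\Z$ has only two subgroups, so Fact \ref{fact-gmt} and \eqref{eq-ruzsa} place $\Ent(J_x)$ within $24\varepsilon_0$ of $0$ or of $\log p$. Hence
$$\big|h-\tfrac12\log p\big|\geq\tfrac12\log p-26\varepsilon_0.$$
Together with \eqref{eq-X}, \eqref{eq-H1} and \eqref{eq-h}, this gives $\log L\geq\frac12M\log p-O(M)$. Finally, $\log N=M\log3$ and $\log\log N=4\log p+O(1)$. Since $8\log3<10$, we get $\log L\geq\frac1{10}\log N\log\log N$ for all large $p$.
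\end{proof}

\section{Normal Subgroups}

It remains to prove Theorem \ref{thm-normal}. For commensurable subgroups $A,B$, put
$$\Delta(A,B):=[A:A\cap B]\cdot[B:A\cap B].$$
From $[A:A\cap C]\leq[A:A\cap B][B:B\cap C]$ we get $\Delta(A,C)\leq\Delta(A,B)\Delta(B,C)$.

We first treat finite groups, by minimising over random variables instead of subgroups. The method comes from the theory of Brascamp--Lieb inequalities for homomorphisms of finite groups, whose extremisers are found among subgroups by repeated convolution; see \cite{Chr} and \cite[Section 6]{BJ}. Inequality \eqref{eq-fibre} below is a relative of the fibring inequality \cite[Proposition 1.4]{GMT}. Our quotient maps are not homomorphisms, but closure under conjugation makes up for this.

\begin{lemma}\label{lem-finite}
Let $P$ be a finite group. Let $\Y$ be a non-empty family of subgroups of the same order that is closed under conjugation, with $[Y:Y\cap Y']\leq n$ for all $Y,Y'\in\Y$. Then some subgroup $A$, preserved by all automorphisms of $P$ that permute $\Y$, satisfies
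$$\frac1{|\Y|}\sum_{Y\in\Y}\log\Delta(A,Y)\leq2\log n.$$
\end{lemma}

\begin{proof}
For a random element $U$ of $P$, let $UY$ denote the corresponding random left coset, and put
$$\Phi(U):=\frac1{|\Y|}\sum_{Y\in\Y}\Ent(UY)-\frac12\Ent(U).$$
This is a continuous function of the law of $U$, and it is unchanged by left translation. If $U$ is uniform on a subgroup $B$, then $\Ent(UY)=\log[B:B\cap Y]$, so
\begin{equation}\label{eq-sub}
2\Phi(U)=\frac1{|\Y|}\sum_{Y\in\Y}\big(\log\Delta(B,Y)-\log|Y|\big).
\end{equation}

Let $U,V$ be independent and $W=UV$. Computing $\Ent(VY,WY)$ in two ways, we find
$$\Ent(VY)+\Ent(WY\mid VY)=\Ent(WY)+\Ent(VY\mid WY)\geq\Ent(WY)+\Ent(VY\mid W).$$
By independence,
$$\Ent(WY\mid VY)=\sum_v\Pr(V=v)\Ent(U\,vYv^{-1}).$$
Conjugation by $v$ permutes $\Y$, so the average of this quantity over $Y$ is the average of $\Ent(UY)$. We also have $\Ent(U)+\Ent(V)=\Ent(W)+\Ent(V\mid W)$. Together these give
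\begin{equation}\label{eq-fibre}
\Phi(U)+\Phi(V)\geq\Phi(W)+\sum_w\Pr(W=w)\,\Phi(V\mid W=w).
\end{equation}
In particular, the product of two independent minimisers of $\Phi$ is a minimiser.

By compactness, there is a minimiser $V$ of largest entropy. After a left translation, $1\in\supp V$. Let $A$ be the group of all $a\in P$ such that $aV$ has the same law as $V$.

Let $U$ be any minimiser with $1\in\supp U$, taken independent of $V$. Then $\Ent(UV)\leq\Ent(V)=\Ent(UV\mid U)$, so $UV$ is independent of $U$. This means that $\supp U\subseteq A$. Taking for $U$ a copy of $V$, we see that $V$ is supported on $A$, and hence uniform on $A$. Taking for $U$ a copy of $\gamma(V)$, where $\gamma$ is an automorphism permuting $\Y$, we get $\gamma(A)\subseteq A$, and so $\gamma(A)=A$.

Finally, compare \eqref{eq-sub} for $B=A$ and for some $B\in\Y$. In the latter case $\Delta(B,Y)\leq n^2$ for all $Y$. Minimality of $V$ gives the required inequality.
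\end{proof}

To reduce to finite groups without loss, we use Fact \ref{fact-sch} and two classical results.

\begin{fact}\label{fact-classical}
\textup{(a)} \textup{(Dietzmann, see \cite[14.5.7]{Rob})} A finite, conjugation-invariant set of elements of finite order generates a finite normal subgroup.

\textup{(b)} \textup{(B.~H.~Neumann \cite{BHN})} No group is a finite union of cosets of subgroups of infinite index.
\end{fact}

Call a subset of $G$ \textsl{thin} if it lies in a finite union of cosets of subgroups of infinite index. By (b), a thin set contains no coset of a subgroup of finite index. Let $X\leq G$ be as in Theorem \ref{thm-normal}.

\begin{lemma}\label{lem-up}
There is a normal subgroup $P$ of $G$, commensurable with $X$, such that $X\cap X^g\leq P$ for all $g$ outside a thin set.
\end{lemma}

\begin{proof}
By Fact \ref{fact-sch}, some normal subgroup $H_0$ is commensurable with $X$. The image $\bar X$ of $X$ in $G/H_0$ is finite. By Fact \ref{fact-classical}(a), the finite conjugacy classes of $G/H_0$ that meet $\bar X$ generate a finite normal subgroup $P/H_0$. Then $P$ is commensurable with $X$.

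Each $\bar x\in\bar X\setminus(P/H_0)$ has infinitely many conjugates, so the set of $g$ with $\bar x^g\in\bar X$ is thin. For $g$ outside these finitely many thin sets, $X\cap X^g\leq P$.
\end{proof}

Put $X_1:=X\cap P$, a subgroup of finite index in $P$.

\begin{lemma}\label{lem-down}
There is a normal subgroup $P_1$ of $G$, of finite index in $P$, such that $X_2:=X_1P_1$ satisfies
$$[X_1:X_1\cap X_1^g]=[X_2:X_1]\cdot[X_2:X_2\cap X_2^g]$$
for all $g$ outside a thin set.
\end{lemma}

\begin{proof}
Let $R$ be the finite set of irreducible constituents of the complex permutation character of $P$ on $P/X_1$. The group $G$ acts by conjugation on the characters of $P$. Let $R_0\subseteq R$ consist of the characters with finite orbit, and let $P_1$ be the intersection of the kernels of all their conjugates. Then $P_1$ is normal in $G$ and has finite index in $P$.

The set of $g$ such that $\chi^g\in R$ for some $\chi\in R\setminus R_0$ is thin. Take $g$ outside it. Then every character in $R\cap R^g$ has $P_1$ in its kernel.

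Work in a finite quotient of $P$ whose kernel lies in $P_1\cap X_1\cap X_1^g$. For a subgroup $A$ containing this kernel, let $e_A$ be the idempotent of the group algebra that averages over the image of $A$. Taking traces in the regular representation gives
\begin{equation}\label{eq-trace}
\sum_{\chi\text{ irreducible}}\chi(1)\,\chi(e_Ae_B)=\frac{[P:A][P:B]}{[P:A\cap B]}=\frac{[P:B]}{[A:A\cap B]}.
\end{equation}
For $A=X_1$ and $B=X_1^g$, only characters in $R\cap R^g$ contribute, by Frobenius reciprocity. The central idempotent $e_{P_1}$ acts as the identity in these representations. So the sum does not change if we multiply $e_Ae_B$ by $e_{P_1}$, that is, if we replace $A,B$ by $X_2,X_2^g$. Since $P$ is normal, $[P:X_i^g]=[P:X_i]$, and \eqref{eq-trace} yields
$$\frac{[P:X_1]}{[X_1:X_1\cap X_1^g]}=\frac{[P:X_2]}{[X_2:X_2\cap X_2^g]}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
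Put $n_1:=[X:X_1]$ and $n_2:=[X_2:X_1]$. By Lemmas \ref{lem-up} and \ref{lem-down}, all $g$ outside a thin set satisfy $X\cap X^g=X_1\cap X_1^g$ and
$$N\geq[X:X\cap X^g]=n_1n_2\,[X_2:X_2\cap X_2^g].$$
The subgroup $X_2^g$ depends only on the coset of $g$ modulo the centraliser of $P/P_1$ in $G$. This centraliser has finite index, so none of its cosets is thin. Hence $[X_2:X_2\cap X_2^g]\leq N/(n_1n_2)$ for every $g\in G$.

Apply Lemma \ref{lem-finite} to $P/P_1$ and the family $\{X_2^g/P_1:g\in G\}$. We get a subgroup $H/P_1$ with $H$ normal in $G$. By normality, $\Delta(H,X_2^g)$ does not depend on $g$, so $\Delta(H,X_2)\leq N^2/(n_1n_2)^2$. Therefore
$$\Delta(H,X)\leq\Delta(H,X_2)\,\Delta(X_2,X_1)\,\Delta(X_1,X)\leq\frac{N^2}{n_1n_2}\leq N^2.$$

For sharpness we adapt the extremal configuration of \cite[Proposition 3.4]{PR}. Let $d\geq2$, $\Omega=\F_2^d\setminus\{0\}$ and $G=A_5^\Omega\rtimes\GL_d(\F_2)$. Let $X$ be the product of the $2^{d-1}$ factors indexed by $\{v:v_1=1\}$. Its conjugates correspond to the non-zero linear forms on $\F_2^d$, so we can take $N=60^{2^{d-2}}$.

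A normal subgroup $H$ either contains $A_5^\Omega$ or meets it trivially. In the first case, $\Delta(H,X)\geq60^{2^{d-1}-1}=N^2/60$. In the second case $H$ centralises $A_5^\Omega$, so $H=1$ and $\Delta(H,X)=N^2$.
\end{proof}

\begin{rem}
Let $\X$ be any $(1,N)$-family of subgroups that is closed under conjugation in $G$, and let $\Gamma$ be the group of automorphisms permuting it. Apply Theorem \ref{thm-normal} to one member of $\X$ inside $G\rtimes\Gamma$, and intersect the resulting normal subgroup with $G$. This gives an invariant subgroup that is $N^3$-commensurable with every member of $\X$. By Theorem \ref{thm-lower}, closure under conjugation cannot be dropped, whatever exponent replaces $3$.
\end{rem}

\end{document}
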